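\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\g{{\mathfrak g}}
\newcommand\E{{\mathcal E}}
\newcommand\N{{\mathcal N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Krall's problem for compactly supported measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compactly supported measures in the plane whose orthogonal polynomials are eigenfunctions of a differential operator. The order and the eigenvalues are arbitrary, and ellipticity is not assumed. If the principal symbol is not a power of a linear form, we prove that the measure is a classical weight on one of the eleven domains found by Bakry, Orevkov and Zani for order two, plus a measure carried by a curve. When the eigenvalues have finite multiplicity, this singular part lives on the corners and on the sides with nonnegative integer exponent. This is the two-variable form of Magnus' conjecture for compact supports. We also describe the measures for the remaining symbols, and we find all the bounded domains which carry an operator of some order.
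\end{abstract}

\keywords{Orthogonal polynomials in two variables; Krall polynomials; Bochner--Krall problem; higher-order differential operators}
\subjclass[2020]{42C05, 33C50, 14J26}

\maketitle

\section{Introduction and results}

Orthogonal polynomials which diagonalize a differential operator lie behind many exactly solvable models in Quantum Mechanics and Probability. On the real line, and for positive measures, operators of order two only produce the families of Hermite, Laguerre and Jacobi \cite{Boc}. H.L. Krall asked for the families produced by operators of higher order, and found those of order four \cite{Kr}.

Many examples were constructed afterwards (see \cite{EKLW,GHH,KK}). The positive ones all agreed with a conjecture of Magnus: the measure should be a classical weight together with masses at the endpoints. Kwon and Lee \cite{KL} proved this for compact supports, where an endpoint can carry a mass only if its exponent is a nonnegative integer. Dur\'an and de la Iglesia \cite{DI1,DI2} showed that the large bispectral classes of Laguerre and Jacobi type polynomials contain no orthogonal families besides the known ones. Krall's problem in one variable has recently been solved by Castillo and Shapiro \cite{CS}.

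In two variables the domain is itself an unknown. For order two, Krall and Sheffer \cite{KS} studied eigenvalues which depend only on the degree, and Koornwinder \cite{Ko} gave important examples without this restriction. Bakry, Orevkov and Zani \cite{BOZ} then proved that, up to affine maps, elliptic operators of order two exist on exactly eleven types of bounded domains. They are bounded by the curves $Q=0$ of the following table.
\[
\begin{array}{ll}
\text{disc} & 1-x^2-y^2\\
\text{triangle} & xy(1-x-y)\\
\text{square} & (1-x^2)(1-y^2)\\
\text{coaxial parabolas} & (y+1-x^2)(1-ax^2-y),\quad a>-1\\
\text{parabola, tangent and secant} & y(1-x)(x^2-y)\\
\text{parabola and two tangents} & (x^2-4y)((1+y)^2-x^2)\\
\text{nodal cubic} & x^2(1-x)-y^2\\
\text{cuspidal cubic and secant} & (x^3-y^2)(1-x)\\
\text{cuspidal cubic and tangent} & (x^3-y^2)(2y-3x+1)\\
\text{swallow tail} & \Disc_t(t^4-t^2+xt+y)\\
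\text{deltoid} & 27-18(x^2+y^2)+8x^3-24xy^2-(x^2+y^2)^2
\end{array}
\]
The complement of each curve has exactly one bounded component $\Omega$. We call these components, and their affine images, \emph{classical domains}. Let $F_1,\ldots,F_r$ be the irreducible factors of $Q$, taken positive in $\Omega$. The \emph{sides} of $\Omega$ are the sets $\partial\Omega\cap\{F_i=0\}$, and its \emph{corners} are the singular points of $Q=0$ on $\partial\Omega$. A \emph{classical weight} is an integrable function on $\Omega$ of the form
\begin{equation}\label{cw}
\rho=c\,F_1^{a_1}\cdots F_r^{a_r},\qquad c>0 .
\end{equation}

For higher order there are constructions of Krall type on the ball and on the triangle \cite{DFP,Il,MP}. As far as we know there is no classification, and it was not known whether a higher order allows new domains or new weights. We answer both questions.

\medskip

Let $\mu$ be a finite positive measure on $\RR^2$ whose support is compact and is not contained in an algebraic curve. Let $L$ be a differential operator of order $m\ge1$ with real polynomial coefficients. We say that $(\mu,L)$ is a \emph{Krall pair} if there are polynomials $q_{N,j}$ of degree $N$, $0\le j\le N$, $N\ge 0$, mutually orthogonal with respect to $\mu$, such that
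\[
Lq_{N,j}=\lambda_{N,j}\,q_{N,j}.
\]
Equivalently, $L$ does not raise degrees and is symmetric on $\RR[x,y]$ with respect to $\mu$. We write $z=(x,y)$, $\zeta=(\xi,\eta)$, and denote by $\sigma(z,\zeta)$ the principal symbol of $L$. The symbol is \emph{degenerate} if it has the form $c(z)(v(z)\cdot\zeta)^m$, that is, if the leading part of $L$ differentiates in only one direction. An operator which is elliptic at a single point has a nondegenerate symbol.

\begin{theorem}\label{main}
Let $(\mu,L)$ be a Krall pair. Then $m$ is even and, in suitable affine coordinates, one of the following holds.
\begin{enumerate}
\item[(i)] The symbol is nondegenerate, and
\[
\mu=\rho\,\mathbf 1_\Omega\,dx\,dy+\nu,
\]
where $\Omega$ is a classical domain, $\rho$ is a classical weight \eqref{cw}, and $\nu$ is carried by the curve $Q=0$ and finitely many points. If the eigenspaces of $L$ in $\RR[x,y]$ are finite dimensional, then $\nu$ is carried by the corners of $\Omega$ and by the sides whose exponent $a_i$ is a nonnegative integer.
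\item[(ii)] The symbol is a constant multiple of $(x\eta-y\xi)^m$, and $\mu$ is invariant under rotations.
\item[(iii)] The symbol is a constant multiple of $P^{m/2}\xi^m$, where $P=R(y)-x^2$ and $\deg R\le2$. The measure vanishes on $\{P<0\}$. On $\{P>0\}$ it satisfies $P\,\partial_x\mu=\ell\mu$ with $\ell$ affine, so that there it is a superposition of Jacobi weights on horizontal chords.
\end{enumerate}
\end{theorem}

Masses on sides and corners do occur in (i). It is enough to take the product of two Krall--Jacobi measures \cite{KK}, and to add even powers of their operators having the same order.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $(\mu,L)$ is a Krall pair, then after removing from $\mu$ a part carried by a curve of degree at most four and finitely many points, one gets a measure with an operator of order two.
\item[(b)] If, in addition, $\mu$ is absolutely continuous and the eigenspaces of $L$ are finite dimensional, then $\mu$ is a classical weight on a classical domain.
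\item[(c)] Let $U$ be a bounded connected open set which is the interior of its closure. There is a Krall pair with $\supp\mu=\overline U$ if and only if $U$ is, up to an affine map, a classical domain, a circular annulus with concentric boundaries, or a set $\{x^2<R(y),\ y_1<y<y_2\}$ with $\deg R\le2$.
\end{enumerate}
\end{corollary}

For instance, if the support of a measure is a polygonal region with five or more sides, or the region enclosed by the oval of a smooth cubic, its orthogonal polynomials satisfy no differential eigenvalue equation of any order.

\medskip

The paper is organized as follows. Section 2 contains some preliminaries, among them an inequality of Bernstein type for $\sigma$ which is insensitive to the singular part of $\mu$. In Section 3 we use it to get a boundary condition for $\sigma$, and we state the algebraic result on which Theorem \ref{main} rests. For $m=2$ this condition is the boundary equation of \cite{BOZ}. The algebraic result is proved in Section 4 for boundaries of degree at most three, and in Section 5 for the other ones. In the latter case we construct a positive definite metric out of $\sigma$, after which the classification of \cite{BOZ} applies. Sections 6 and 7 deal with nondegenerate and degenerate operators, respectively.

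We do not determine which measures $\nu$ on the permitted sides and corners actually occur, nor which masses can be placed on the conic $P=0$ in (iii). Unbounded supports and higher dimensions are also left open.

\section{Preliminaries}

A \emph{symbol of order $k$} is a polynomial $\tau(z,\zeta)$ which is homogeneous of degree $k$ in $\zeta$. We write $\deg\tau$ for its degree in $z$. For a function $h(z)$ we set
\[
\{\tau,h\}=\nabla_\zeta\tau\cdot\nabla h .
\]
A binary form is \emph{degenerate} if it is a multiple, possibly zero, of a power of a linear form. This happens exactly when its derivative in some direction vanishes. A symbol is degenerate if and only if $\tau(z,\cdot)$ is degenerate for general $z$.

Let $(\mu,L)$ be a Krall pair and $K=\supp\mu$. Since $L$ does not raise degrees, the coefficient of $\partial^\alpha$ in $L$ has degree at most $|\alpha|$. Hence $\deg\sigma\le m$, and the symbol $\sigma'$ of the terms of order $m-1$ has degree at most $m-1$. By polynomial approximation $L$ is symmetric on smooth functions. Writing $L^t$ for the formal transpose, this means that
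\begin{equation}\label{sym}
L^t(g\mu)=(Lg)\mu,\qquad g\in C^\infty(\RR^2).
\end{equation}

Taking the commutator with a real function exchanges symmetric and antisymmetric operators. For $n\in\RR^2$, the $m$-fold commutator of $L$ with $n\cdot z$ is multiplication by $m!\,\sigma(z,n)$, so $m$ is even. The $(m-1)$-fold commutator is a multiple of $v_n\cdot\nabla+\sigma'(z,n)$, where $v_n=\nabla_\zeta\sigma(z,n)$. Its antisymmetry gives the Pearson equations
\begin{equation}\label{pearson}
\dv(v_n\,\mu)=2\sigma'(z,n)\,\mu,\qquad n\in\RR^2 .
\end{equation}

The next lemma is in the spirit of the multivariate Bernstein inequalities of \cite{Ba}.

\begin{lemma}\label{bern}
Let $f$ be a polynomial with $f\ge0$ on $K$. There is a constant $C$ such that
\[
|\sigma(z,\nabla f(z))|\le C f(z)^{m/2}\qquad\text{whenever $z\in K$ and $f(z)>0$.}
\]
\end{lemma}

\begin{proof}
The numbers $\lambda_{N,j}$ are the eigenvalues of the map induced by $L$ on the forms of degree $N$. In the monomial basis this map has absolute column sums $O(N^m)$. Hence the norm of $L$ on the polynomials of degree at most $N$, in $L^2(\mu)$, is $O(N^m)$.

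We may assume $f\le1$ on $K$, and we write $1-f=\cos\theta$ with $0\le\theta\le\pi/2$. For a polynomial $g$, the function $g\cos N\theta$ is a polynomial of degree at most $N\deg f+\deg g$. On $K\cap\{f\ge\varepsilon\}$ we have
\[
L(g\cos N\theta)=\pm N^m\sigma(z,\nabla\theta)\,g\cos N\theta+O(N^{m-1}).
\]
Therefore
\[
\limsup_{N\to\infty}\int_{f\ge\varepsilon}\sigma(z,\nabla\theta)^2g^2\cos^2N\theta\,d\mu\le C_0\int g^2d\mu,
\]
with $C_0$ independent of $g$ and $\varepsilon$. The Ces\`aro means of $\cos^2N\theta$ tend to $1/2$ where $f>0$. Thus $\int_{f>0}\sigma(z,\nabla\theta)^2g^2d\mu\le2C_0\int g^2d\mu$ for all polynomials $g$, and then for all continuous $g$. It follows that $\sigma(z,\nabla\theta)^2\le2C_0$ on $K\cap\{f>0\}$. Finally, $\nabla f=\sin\theta\,\nabla\theta$ and $\sin^2\theta\le2f$.
\end{proof}

We recall that a closed rational $1$-form on $\CC^2$ can be written as
\begin{equation}\label{closed}
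\omega=\sum_F a_F\frac{dF}{F}+d\Phi,
\end{equation}
with $F$ irreducible, $a_F\in\CC$ and $\Phi$ rational. The following lemma will exclude poles of $\Phi$. A bound like its first part is used in one variable in \cite{CS}.

\begin{lemma}\label{irr}
\begin{enumerate}
\item[(a)] Let $A=\sum_{l\le j}b_l(u)\partial_u^l$, and let $\varphi(u)$ have a pole of order $\kappa\ge2$ at $0$. Assume that $A$, and the operator obtained from it by $\partial_u\mapsto\partial_u+\varphi$, have holomorphic coefficients at $0$. Then $u^j$ divides $b_j$.
\item[(b)] Let $\omega$ be as in \eqref{closed}, let $\rho=\exp\int\omega$, and assume $\rho L\rho^{-1}=L^t$. If $\Phi$ has a pole along $F=0$, then at a general point of this curve there are coordinates $(u,s)$, with $u/F$ a unit, in which $u^j$ divides the coefficient of $\xi_u^j\xi_s^{m-j}$ in $\sigma$, for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
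(a) Give $u^i\partial_u^l$ the weight $l\kappa-i$. Since $\kappa\ge2$, the leading parts of operators commute. Let $e$ be the weight of $A$, and write its leading part as $u^{-e}p(u^\kappa\partial_u)$, where $\deg p\le j$. The leading part of the second operator is $u^{-e}p(u^\kappa\partial_u+c)$ with $c\neq0$. Since no negative powers of $u$ occur, $p$ vanishes to order at least $e/\kappa$ both at $0$ and at $c$. Hence $e\le j\kappa/2$. As $e\ge j\kappa-\operatorname{ord}b_j$, we get $\operatorname{ord}b_j\ge j\kappa/2\ge j$.

(b) We can choose $u$ so that $\rho$ is $u^a\exp(u^{1-\kappa})$ times a unit, with $\kappa\ge2$. Write $L=\sum_lA_l\partial_s^l$, where $A_l$ differentiates only in $u$. Conjugation by a function of $u$ acts on each $A_l$ separately. Now apply (a) to $A_{m-j}$, for fixed $s$.
\end{proof}

We use the classification for order two in the following form. The boundary condition in it says that $\dv(G\nabla\,\cdot\,)$ is symmetric for Lebesgue measure on $\Omega$.

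\begin{theorem}[{\cite[Sections 2--4]{BOZ}}]\label{boz}
Let $\Omega\subset\RR^2$ be a bounded connected open semialgebraic set which is the interior of its closure. Then $\Omega$ is classical if and only if there is a symmetric matrix $G$ of polynomials of degree at most two, positive definite in $\Omega$, which annihilates the normal vector at the smooth points of $\partial\Omega$.
\end{theorem}

\section{Admissible symbols}

Let $F$ be an irreducible polynomial. At a general point of $F=0$ take coordinates $(u,s)$ with $u/F$ a unit. For a nonzero symbol $\tau$ of order $k$ we put
\begin{equation}\label{val}
\tau=\sum_{i,j}c_{ij}(s)\,u^i\xi_u^j\xi_s^{k-j},\qquad w_F(\tau)=\min\{2i-j: c_{ij}\not\equiv0\}.
\end{equation}
If $u=t^2$, then $\xi_u=\xi_t/2t$, and $w_F(\tau)$ is the order of vanishing along $t=0$ of $\tau$, written in the coordinates $(t,s)$. So $w_F$ does not depend on the choices made, and $w_F(\tau_1\tau_2)=w_F(\tau_1)+w_F(\tau_2)$. If $F$ does not divide $\tau$, then $w_F(\tau)\le0$. If $w_F(\tau)\ge0$, then $F$ divides $\{\tau,F\}$.

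\begin{lemma}\label{wall}
Let $(\mu,L)$ be a Krall pair. Assume that, near some arc of $F=0$, the support $K$ coincides with one of the two closed sides of the arc. Then $w_F(\sigma)\ge0$.
\end{lemma}

\begin{proof}
Let $w=w_F(\sigma)$. Centre real coordinates $(u,s)$ at a general point of the arc, so that $K=\{u\ge0\}$ locally. A small disc, tangent to the arc at that point from outside, gives a polynomial $f=|z-z_1|^2-r_1^2$ which is nonnegative on $K$. Give $s$ weight one and $u$ weight two. Then $f=\alpha u+\beta s^2+\cdots$ with $\alpha,\beta>0$, where the dots have higher weight. The part of lowest weight of $\sigma(z,\nabla f)$ is
\[
\sum_{2i-j=w}c_{ij}(0)\,\alpha^j u^i(2\beta s)^{m-j}.
\]
It has weight $m+w$, and it is not zero because its monomials are distinct. Evaluating Lemma \ref{bern} at $(\varepsilon^2u,\varepsilon s)$, with $u>0$ and $\varepsilon\to0$, we get $w\ge0$.
\end{proof}

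Let $Q$ be a real squarefree polynomial and let $\Gamma$ be the curve $Q=0$. A \emph{chamber} for $Q$ is a bounded component $\Omega$ of $\RR^2\setminus\Gamma$ such that every irreducible factor of $Q$ vanishes on an arc of $\partial\Omega$. These factors are then irreducible over $\CC$, and we take them positive in $\Omega$. A symbol $\tau$ of order $k$, with real or complex coefficients, is \emph{admissible} if $\tau=0$ or
\[
\deg\tau\le k\qquad\text{and}\qquad w_F(\tau)\ge0\ \text{ for every irreducible factor $F$ of $Q$.}
\]
For $k=2$ these are the degree and boundary conditions of Theorem \ref{boz}. The following theorem is the core of the paper.

\begin{theorem}\label{alg}
Let $\Omega$ be a chamber for $Q$, and let $\sigma$ be a real, nondegenerate, admissible symbol of even order $m$. Then:
\begin{enumerate}
\item[(a)] $\Omega$ is a classical domain;
\item[(b)] if $h=\log F$ with $F\in\CC[x,y]$ irreducible, or if $h$ is a nonconstant polynomial, then $\{\sigma,h\}$ is not an admissible symbol.
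\end{enumerate}
\end{theorem}

\begin{remark}\label{fail}
Assume that $\{\sigma,h\}$ is admissible. Its leading singular term must then vanish, with the following consequences.
\begin{enumerate}
\item[(1)] If $h=\log F$ and $F\nmid Q$, then $\{\sigma,F\}=0$ on $F=0$. Hence $\sigma(z,\cdot)$ is degenerate along this curve.
\item[(2)] If $h=\log F$ and $F\mid Q$, then $\{\sigma,t\}=0$ on $t=0$, in the coordinates $(t,s)$. Hence $\sigma|_{t=0}$ is degenerate.
\item[(3)] If $h$ is a polynomial with leading form $h_\infty$, and $\sigma_\infty$ is the part of $\sigma$ of degree $m$ in $z$, then $\{\sigma_\infty,h_\infty\}=0$. Hence $\sigma_\infty$ is degenerate.
\end{enumerate}
\end{remark}

\section{The case $\deg Q\le3$}

For a fixed covector $n$, the polynomial $\tau(\cdot,n)$ defines a plane curve of degree at most $k$. Admissibility forces this curve to be very singular. We call \emph{$n$-point} a smooth point of the complex affine curve $\Gamma$ with conormal $n$.

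\begin{lemma}\label{pencil}
Let $\tau$ be admissible of order $k$, and assume $\tau(\cdot,n)\not\equiv0$. Use complex affine coordinates in which $dy$ is proportional to $n$.
\begin{enumerate}
\item[(a)] At a node of $\Gamma$, the multiplicity of $\tau(\cdot,n)$ is at least $k/2$.
\item[(b)] At an $n$-point $(x_0,y_0)$, the polynomial $\tau(\cdot,n)$ has weighted order at least $k$, where $x-x_0$ has weight one and $y-y_0$ has weight two.
\item[(c)] If $(0,0)$ and $(0,1)$ are $n$-points, then $\tau(\cdot,n)$ is a product of $\lfloor k/2\rfloor$ members of the pencil $\alpha x^2+\beta y(1-y)$, and of a multiple of $x$ when $k$ is odd.
\item[(d)] If moreover $k>0$ is even and $(x_0,y_0)$ is an $n$-point with $y_0\ne0,1$, then $x_0=0$ and $\tau(\cdot,n)=c\,x^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take local coordinates in which $\Gamma$ is $u_1u_2=0$. Each monomial $u_1^{i_1}u_2^{i_2}\xi_1^{j_1}\xi_2^{j_2}$ of $\tau$ has $2i_1\ge j_1$ and $2i_2\ge j_2$.

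(b) Take $s=x-x_0$ and $u=y-y_0-\varphi(s)$, with $\varphi=O(s^2)$. Then $dy=du+\varphi'(s)ds$, and the general term of \eqref{val} has weight at least $2i+k-j\ge k$.

(c) By (b), the coefficient of $x^i$ is a polynomial in $y$ of degree at most $k-i$ which vanishes to order at least $(k-i)/2$ at $0$ and at $1$. It is therefore zero if $k-i$ is odd, and a multiple of $(y(1-y))^{(k-i)/2}$ otherwise.

(d) A member of the pencil with $\beta\ne0$ can vanish at $(x_0,y_0)$ only if $\alpha x_0\ne0$, and then its weighted order is one. The member $x^2$ has order two if $x_0=0$, and order zero otherwise. By (b), all the $k/2$ factors must have order two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}(a) for $\deg Q\le3$]
If $\deg Q\le2$ then $\Omega$ is bounded by an ellipse, and if $\Gamma$ consists of three lines then $\Omega$ is a triangle. In the other cases we take $n$ general.

Suppose that $\Gamma$ consists of a smooth conic $Q_1=0$ and a line. They meet at two real points. If the conic is a parabola, $\Omega$ is a parabolic segment, which is the case $a=0$ of the coaxial parabolas. Otherwise the conic has two $n$-points and belongs to the pencil of Lemma \ref{pencil}(c). It is the only member through a corner, so Lemma \ref{pencil}(a) gives $\sigma=Q_1^{m/2}c(\zeta)$. Admissibility along the line forces $c(\zeta)$ to be a multiple of $(v\cdot\zeta)^m$, with $v$ parallel to the line. Then $\sigma$ is degenerate, a contradiction.

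Suppose that $\Gamma$ is an irreducible cubic. It is either smooth or has an affine node with real branches. Indeed, in the other cases its real points form disjoint simple arcs going to infinity at both ends, and perhaps an isolated point, so that there is no chamber. The class of $\Gamma$ is $6$ or $4$, respectively. The number of $n$-points is the class minus $0$, $1$ or $2$, according as the line at infinity is transversal, an ordinary tangent or an inflectional tangent. Distinct $n$-points have distinct tangents. If there are three or more, Lemma \ref{pencil}(d) and (a) show that all of them, and the node if there is one, lie on a line. This contradicts B\'ezout's theorem. Hence $\Gamma$ is nodal, with an inflectional tangent at infinity, and it is affinely equivalent to $y^2=x^2(1-x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}(b) for the parabolic segment and the nodal cubic]
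The symbol $\{\sigma,h\}$ has odd order, and it is not zero since $\sigma$ is nondegenerate. So it suffices to show that an admissible symbol $\tau$ of odd order $k$ is zero. Suppose it is not, and take $n$ general.

The nodal cubic has two $n$-points. By B\'ezout's theorem the node is not on the line which joins them, so the member of the pencil through the node is smooth there. By Lemma \ref{pencil}(c), the multiplicity of $\tau(\cdot,n)$ at the node is at most $(k-1)/2$. This contradicts Lemma \ref{pencil}(a).

The parabola has one $n$-point. Consider the pencil of conics which are tangent to the parabola there and pass through the two corners. By Lemma \ref{pencil}(a) and (b), a general member meets $\tau(\cdot,n)=0$ at least $k+(k+1)>2k$ times. So $\tau(\cdot,n)$ vanishes on all these conics, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}(b) for the disc and the triangle]
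Let $S=\{p\in\CC^3:p\cdot p=1\}$. We map $S$ to the plane, and define the angular momentum $J$, by
\begin{equation}\label{mom}
\begin{array}{lll}
z=(p_1,p_2),& J=p\times(\xi,\eta,0)&\text{for the disc,}\\[2pt]
z=(p_1^2,p_2^2),& J=p\times(2p_1\xi,2p_2\eta,0)&\text{for the triangle.}
\end{array}
\end{equation}
The vector $J$ identifies $T^*_pS$ with $p^\perp$. Over a general point of $\Gamma$ the map has the form $u=t^2$. Hence $\sigma$ lifts to a regular function on $T^*S$.

Fix a general real $J$ and let $p$ run over the conic $S\cap J^\perp$. At its two points at infinity the three coordinates of $p$ have comparable size, and \eqref{mom} gives $|\zeta|=O(1/|z|)$. Since $\deg\sigma\le m$, the function $\sigma$ is bounded on the conic, hence constant. So $\sigma=H(J)$ on the real sphere. The restriction of $H$ to every plane through the origin is a form of degree $m$, and thus $H$ is a real ternary form. (This is the classical description of the Killing tensors of the sphere \cite{Th}.) Let $Z$ be the projective curve $H=0$. It is not a line, because $\sigma$ is nondegenerate.

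Assume that $\{\sigma,h\}$ is admissible. Then $H|_{p^\perp}$ is degenerate for all $p$ in an irreducible curve $\Xi$. For $h=\log F$, this follows from Remark \ref{fail}(1) and (2), with $\Xi\subset S$ a curve over $F=0$. For $h$ a polynomial, it follows from Remark \ref{fail}(3), with $\Xi$ the projective conic $p\cdot p=0$, since \eqref{mom} gives $\sigma_\infty=H(J)$ when $p\cdot p=0$.

Thus a general line $p^\perp$, $p\in\Xi$, meets $Z$ at a single point $b(p)$. If $b(p)$ is constant, it is a point of multiplicity $m$ of $H$. Then $Z$ is a union of at least two lines through $b$, and $b$ is real. If $b(p)$ moves, $Z$ is irreducible. The lines $p^\perp$ are then tangent to $Z$, since $Z$ is not a line, and $Z$ is a conic, since a general tangent has contact of order two.

Let $h=\log F$, and let $n\in p^\perp$ be the conormal of $\Xi$ at $p$. In both cases $b(p)$ is orthogonal to $p$ and to the tangent of $\Xi$, so it is proportional to $n$. By Remark \ref{fail} it is also proportional to $p\times n$. Hence $b\cdot b=0$. This is impossible for a real $b$. So $Z$ is the conic $J\cdot J=0$. Its tangent at $b$ is $b^\perp$, whence $p\cdot p=0$, a contradiction.

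Let $h$ be a polynomial. The lines $p^\perp$ are now the tangents of $J\cdot J=0$, so $Z$ is this conic. By \eqref{mom}, $\sigma_\infty$ is a nonzero multiple of $(z\cdot\zeta)^m$. Euler's identity gives $\{\sigma_\infty,h_\infty\}\neq0$, against Remark \ref{fail}(3).
\end{proof}

\section{The case $\deg Q\ge4$}

In this section $\Omega$ and $\sigma$ are as in Theorem \ref{alg}, and $\deg Q\ge4$. For a nonzero symbol $\tau$ of order $k$ we define
\[
\tilde\tau=\tau\prod_{F\mid Q}F^{-w_F(\tau)/2},\qquad
\delta(\tau)=\deg\tau-k-\frac12\sum_{F\mid Q}w_F(\tau)\deg F .
\]
Thus $\tilde\tau$ is regular and nonzero along $t=0$ in the coordinates $(t,s)$, and it grows like $|z|^{k+\delta(\tau)}$. The function $\delta$ is additive, and $\delta(\sigma)\le0$. The next lemma extends the bound obtained from $\det G$ in \cite{BOZ}. Discriminants are taken with respect to $\zeta$.

\begin{lemma}\label{factor}
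We have $\deg Q=4$, and $\delta$ vanishes on every real irreducible factor of $\sigma$. Moreover, $\sigma$ has a real factor $\tau$ of order $k\ge2$, either irreducible over $\RR$ or a product of two irreducible factors of order one, such that
\begin{equation}\label{disc}
\Disc\tilde\tau=c\,Q^{k(k-1)/2},\qquad c\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be any symbol of order $k\ge2$ with nonzero discriminant. The change from $(t,s)$ to $(x,y)$ has a Jacobian of order $t$, and multiplies the discriminant by the power $k(k-1)$ of this Jacobian. So $\Disc\tilde\tau$ is a polynomial divisible by $Q^{k(k-1)/2}$. Its degree is at most $2(k-1)(k+\delta(\tau))$. Hence
\begin{equation}\label{ineq}
\deg Q\le4+4\delta(\tau)/k .
\end{equation}
In particular $\delta\ge0$ on the real irreducible factors of $\sigma$ of order at least two.

An irreducible factor of order zero has $\delta\ge0$, with equality only if it divides $Q$. For an irreducible factor $v\cdot\zeta$, we have $w_F=0$ if $v$ is tangent to $F=0$, and $w_F=-1$ otherwise. Thus $\delta=\deg v-1+d/2$, where $d$ is the total degree of the components of $\Gamma$ to which $v$ is not tangent. If $v$ is constant then $d\ge2$, because a general line through $\Omega$ in the direction $v$ meets $\partial\Omega$ twice. So again $\delta\ge0$.

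Since $\delta(\sigma)\le0$, all the factors have $\delta=0$. Since $\sigma$ is nondegenerate, it has an irreducible factor of order at least two, or two nonproportional factors of order one. Let $\tau$ be that factor, or the product of these two. Then \eqref{ineq} is an equality, which gives $\deg Q=4$ and \eqref{disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}(b) for $\deg Q=4$]
By Lemma \ref{factor}, $\delta(\sigma)=0$. Hence $\deg\sigma=m$ and $w_F(\sigma)=0$ for $F\mid Q$. Moreover, no irreducible $F\nmid Q$ divides $\sigma$. So none of the three forms in Remark \ref{fail} is zero. Each of them is divisible by the corresponding form of $\tilde\tau$, which has $k\ge2$ distinct roots by \eqref{disc}. Hence none of them is degenerate.
\end{proof}

To prove part (a) we pass to coverings of the plane. Let $\KK$ be a finite extension of $\CC(x,y)$ containing $\sqrt Q$. Let $\pi:Y\to\mathbb P^2$ be the normalization of the projective plane in $\KK$, and let $D$ be the pull-back of the line at infinity. We call $\KK$ \emph{tame} if the ramification index of $\pi$ is two along the curves over $\Gamma$, and one along the other curves not contained in $D$. Composites of tame fields are tame, by Abhyankar's lemma.

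For an irreducible curve $E\subset Y$, let $T_E$ be the module of vector fields which are regular at the general point of $E$, and which are tangent to $E$ if $E\subset D$. It is closed under brackets. A local basis of $T_E$ is
\[
\partial_t,\ \partial_s\ \text{ over }\Gamma,\qquad x\partial_x,\ x\partial_y\ \text{ in }D,\qquad \partial_x,\ \partial_y\ \text{ elsewhere.}
\]
The form $\mathrm{vol}=dx\wedge dy/\sqrt Q$ takes a unit value on each of these bases. By Lemma \ref{factor}, $\tilde\tau$ has regular coefficients and unit discriminant in each of them. The finite dimensional spaces
\[
\E_j=H^0(Y,\mathcal O(jD))
\]
are preserved by any vector field which lies in all the $T_E$. A \emph{frame} is a pair of vector fields, defined over a tame field, which is a basis of $T_E$ for every $E$.

We shall use twice the following observation:
\begin{equation}\label{conn}
\text{a connected subset of $\{Q\ge0\}\setminus\Sing\Gamma$ which meets $\Omega$ is contained in $\overline\Omega$.}
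\end{equation}
Indeed, $Q$ changes sign at the smooth real points of $\Gamma$. So $\overline\Omega\setminus\Sing\Gamma$ is open and closed in $\{Q\ge0\}\setminus\Sing\Gamma$.

The first step of the next proof is familiar for varieties with trivial logarithmic tangent bundle \cite{Wi}. The boundedness of $\Omega$ will force the Galois group to be real.

\begin{lemma}\label{frame}
If there is a frame, there is a real admissible symbol $G$ of order two which is positive definite in $\Omega$ and satisfies $\Disc G=cQ$, $c\ne0$.
\end{lemma}

\begin{proof}
We regard $\KK$ as a field of germs at a general point $z_0\in\Omega$. This selects a point $y_0\in Y$ over $z_0$. Enlarging $\KK$, we may assume that it is stable under complex conjugation and Galois over $\CC(x,y)$, with group $W$.

Let $\g$ be the space of vector fields which lie in all the $T_E$. The coefficients of such a field in the frame have no poles on $Y$, so they are constant. Hence $\g$ is a Lie algebra of dimension two. It is stable under $W$ and under conjugation. Let $\g_\RR$ be its real form, and $\mathbf G$ the corresponding simply connected real Lie group.

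The union of the spaces $\E_j$ is the coordinate ring of the affine surface $Y\setminus D$. Therefore $\g_\RR$ integrates to an analytic action of $\mathbf G$ on this surface. The orbit map $g\mapsto g y_0$ has rank two at the identity, hence everywhere. Since $\pi$ is finite, the map $\gamma(g)=\pi(gy_0)$ has discrete fibres. The functions $x$, $y$ and $\sqrt Q$ are real on the orbit near $y_0$, hence on the whole orbit. So $\gamma$ maps $\mathbf G$ into $\{Q\ge0\}\subset\RR^2$. The complement in $\mathbf G$ of the discrete set $\gamma^{-1}(\Sing\Gamma)$ is connected and dense. By \eqref{conn}, $\gamma(\mathbf G)\subset\overline\Omega$.

The elements of $\E_1$ are integral over $\CC[x,y]$, so they are bounded on the orbit. The supremum over the orbit is then a $\mathbf G$-invariant norm on $\E_1$. Consequently $\g_\RR$ acts on $\E_1$ by operators which are skew-Hermitian for some inner product. The action is faithful, since $x,y\in\E_1$. A Lie algebra of skew-Hermitian operators of dimension two is abelian. Thus $\g$ is diagonalizable on $\E_1$, and the real span of its weights is $i\g_\RR^*$.

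The group $W$ acts on $\E_1$ and permutes these weights. Hence it preserves $\g_\RR$. Being finite, it fixes a positive definite element $G=e_1^2+e_2^2$ of the symmetric square of $\g_\RR$, where $e_1,e_2$ is a basis of $\g_\RR$. Since $G$ is $W$-invariant, its coefficients are rational functions of $z$. Since $e_1,e_2$ is a frame, $G$ is an admissible symbol and $\Disc G=cQ$. It is real and positive definite near $z_0$, and therefore in all of $\Omega$.
\end{proof}

\begin{lemma}\label{exist}
Either there is a frame, or one of the symbols $\pm\tau$ has the properties stated for $G$ in Lemma \ref{frame}.
\end{lemma}

\begin{proof}
We identify symbols of order one with vector fields.

Suppose first that $k\ge3$. Write $\tilde\tau=l_1\cdots l_k$ over an algebraic closure of $\CC(x,y)$, and put
\[
e_j=l_j\Big(\prod_{i\ne j}\mathrm{vol}(l_j,l_i)\Big)^{-1/(k-2)} .
\]
Up to a root of unity, $e_j$ does not change when the $l_i$ are rescaled with their product fixed. Consider a tame field containing $\sqrt F$ for all $F\mid Q$. Near a general point of any curve $E$, we can choose the $l_i$ holomorphic in the local basis of $T_E$, with all $\mathrm{vol}(l_j,l_i)$, $i\neq j$, units. So the $e_j$ are unramified there, and $e_1,e_2$ is a frame.

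If $\tau=l_1l_2$ with $l_1,l_2$ real, then $\delta(l_1)=\delta(l_2)=0$, and $\tilde l_1,\tilde l_2$ is a frame by \eqref{disc}.

It remains to consider an irreducible $\tau$ of order two. By \eqref{disc}, $\Disc\tau=c\prod F^{1+w_F(\tau)}$, so each $w_F(\tau)$ is $0$ or $-1$. Let $Q_1$ be the product of the factors with $w_F(\tau)=-1$. Then $\tilde\tau=\tau\sqrt{Q_1}$, and $\deg Q_1$ is even because $\delta(\tau)=0$. At a general point of a side with $w_F(\tau)=-1$, we have $\tau(z,\nabla F)=0$ and $\Disc\tau\ne0$, so $\tau$ is indefinite nearby. Hence, if $\tau$ is definite in $\Omega$, then $Q_1=1$ and we can take $G=\pm\tau$.

Assume that $\tau$ is indefinite in $\Omega$, and take $\KK=\CC(x,y,\sqrt Q,\sqrt{Q_1})$. Since it has a chamber, the projective quartic $\Gamma$ is not a union of four concurrent lines. Hence its singularities are simple, and the double plane branched along it has Du Val singularities \cite[Sections II.8 and III.7]{BHPV}. The surface $Y$ covers this double plane without ramification in codimension one. So $Y$ has quotient singularities, and $-K_Y=D$ is ample. In particular, every Weil divisor on $Y$ has a Cartier multiple. A numerically trivial line bundle on $Y$ is trivial, since it has $h^0=\chi=1$ by the Kawamata--Viehweg vanishing theorem \cite{KM}.

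The two null directions of the metric defined by $\tilde\tau$ are defined over $\KK$, and they split every $T_E$. They give two divisor classes, which are opposite because of the form $\mathrm{vol}$. Call them $\N$ and $-\N$. If $\N$ is numerically trivial, it is a torsion class. Then a rational null vector field $e$ in the direction of $\N$ satisfies $r\,\mathrm{div}(e)=\mathrm{div}(f)$ for some $r\ge1$ and $f\in\KK$, where $\mathrm{div}$ denotes here the divisor. The fields $e_1=f^{-1/r}e$ and $e_2=\tilde\tau/e_1$ form a frame.

We finally show that $\N$ must be numerically trivial. Otherwise, exchanging the null directions if necessary, there is an ample class $A$ with $\N\cdot A>0$. The class $2D-j\N$ has then no sections for large $j$. By the Koszul formula, the Levi-Civita connection $\nabla$ of $\tilde\tau$ maps $T_E\times T_E$ into $T_E$. So, for $f\in\E_2$, the restriction of $\nabla^jf$ to the direction of $\N$ is a section of $2D-j\N$, and it vanishes for large $j$. This says that $f$ is a polynomial in the affine parameter along the null geodesics of this family.

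Apply this to $x$, $y$ and $\sqrt Q$. The real null geodesics of the family, near a general point of $\Omega$, extend to nonconstant polynomial maps $\gamma:\RR\to\RR^2$ with $Q\circ\gamma\ge0$. Only finitely many of these curves meet $\Sing\Gamma$. Indeed, near a point over $\Sing\Gamma$, the surface $Y$ is the quotient of a ball by a finite group acting freely outside the centre. By Hartogs' theorem $\tilde\tau$ lifts to a nondegenerate metric on the whole ball, so only two null curves pass through the centre. By \eqref{conn}, all the other curves $\gamma$ stay in the bounded set $\overline\Omega$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}(a) for $\deg Q=4$]
Take $G$ from Lemmas \ref{frame} and \ref{exist}. By Theorem \ref{boz}, we only have to check that $\Omega$ is the interior of its closure. Any other interior point $p$ of $\overline\Omega$ is a singular point of $\Gamma$. The columns of the matrix of $G$ are vector fields tangent to $\Gamma$, so they vanish at $p$. As $G$ is semidefinite near $p$, it vanishes to second order. Then $Q$ has multiplicity four at $p$, and $\Gamma$ consists of four concurrent lines, which is impossible.
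\end{proof}

\section{Nondegenerate operators}

\begin{proof}[Proof of Theorem \ref{main} for a nondegenerate symbol]
We proceed in four steps.

\emph{The domain.} Since $\sigma$ is nondegenerate, there are $n,n'$ such that $\Delta=\det(v_n,v_{n'})$ is a nonzero polynomial. By \eqref{pearson}, outside $\Delta=0$ we have $\nabla\mu=\omega\mu$, with $\omega$ rational. So, on each component of $\RR^2\setminus\{\Delta=0\}$, the measure is either zero or has a smooth positive density with logarithmic differential $\omega$. The second case occurs, because $K$ is not contained in a curve. Thus $\omega$ is closed and, writing $\rho=\exp\int\omega$, equations \eqref{sym} and \eqref{pearson} give the rational identities
\begin{equation}\label{rat}
\rho L\rho^{-1}=L^t,\qquad \nabla_\zeta\sigma\cdot\omega=2\sigma'-\dv\nabla_\zeta\sigma .
\end{equation}

Let $K_0$ be the closure of the union of the components where $\mu\ne0$. Let $Q_0$ be the product of the irreducible factors of $\Delta$ which vanish on an arc of $\partial K_0$. Since $K\setminus K_0\subset\{\Delta=0\}$, Lemma \ref{wall} applies to each of them. The set $\partial K_0$ has no isolated points, so it lies in $Q_0=0$, and the complement of this curve has a bounded component. Let $Q$ be a minimal divisor of $Q_0$ with the same property, and $\Omega$ such a component. By minimality $\Omega$ is a chamber for $Q$, and $\sigma$ is admissible. By Theorem \ref{alg}(a), $\Omega$ is classical.

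\emph{The weight.} Write $\omega$ as in \eqref{closed}. By \eqref{rat}, $\nabla_\zeta\sigma\cdot\omega$ is a polynomial of degree at most $m-1$ in $z$. Suppose that $\omega$ has a pole along $F=0$, with $F\nmid Q$. Its leading polar part is proportional to $dF$, so $F$ divides $\{\sigma,F\}$. Then $\{\sigma,\log F\}$ is a polynomial of degree at most $m-1$. It is regular in the coordinates $(t,s)$ at general points of $\Gamma$, because $\sigma$ and $\log F$ are. So it is admissible, against Theorem \ref{alg}(b).

If $\Phi$ has a pole along $F=0$, with $F\mid Q$, then Lemma \ref{irr}(b) shows that $\{\sigma,\log F\}$ is admissible, which is again impossible. So $\Phi$ is a polynomial. For $F\mid Q$, the symbol $\{\sigma,\log F\}$ is a polynomial of degree at most $m-1$. Hence the same is true of $\{\sigma,\Phi\}$, which is therefore admissible. Thus $\Phi$ is constant, and we may take $\rho=\prod|F_i|^{a_i}$.

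\emph{The singular part.} Both $\mu$ and $\rho$ satisfy \eqref{pearson} on $\RR^2\setminus\Gamma$. So the distribution $\mu/\rho$ is annihilated there by all the fields $v_n$. It is locally constant outside $\Delta=0$. Let $F=0$ be a component of $\Delta=0$ not contained in $\Gamma$. We have just seen that $F$ does not divide $\{\sigma,F\}$. Hence, at all but finitely many of its real points, the curve $\Delta=0$ is smooth and some $v_n$ is transversal to it. Near such a point $\mu/\rho$ is constant.

It follows that, outside a finite set, $\mu/\rho$ is constant on each component of $\RR^2\setminus\Gamma$. The constant is zero on the unbounded components, and $\Omega$ is the only bounded one. After rescaling $\rho$, we get $\mu=\rho\mathbf 1_\Omega\,dx\,dy+\nu$, with $\nu$ carried by $\Gamma$ and a finite set. Integrability gives $a_i>-1$.

\emph{Finite multiplicities.} Assume that the eigenspaces $V_\lambda$ of $L$ are finite dimensional. We claim that a nonzero $L$-invariant ideal $I$ is the whole of $\RR[x,y]$. Indeed, $I=\bigoplus_\lambda(I\cap V_\lambda)$. If $I\cap V_\lambda\ne V_\lambda$, some nonzero $g\in V_\lambda$ is orthogonal to $I$. For $0\ne f\in I$ this gives $\int f^2g^2d\mu=0$, which is impossible.

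Let $U$ be the complement in $\RR^2$ of the corners and of the sides with integer exponent. The measure $\rho\mathbf 1_\Omega\,dx\,dy$ satisfies \eqref{sym} on $U$. Away from $\partial\Omega$ this follows from \eqref{rat}. Near a point of $U\cap\partial\Omega$, the measure is $u_+^a$ times a unit, with $a$ not an integer. The distributions $u_+^{a-j}$ obey the formal rules of multiplication and differentiation. So the difference of the two sides of \eqref{sym} is a smooth multiple of $u_+^{a-m}$. It vanishes for $u>0$, and hence it is zero.

By subtraction, $\int g\,Lf\,d\nu=\int f\,Lg\,d\nu$ for all polynomials $f$ and all $g\in C_c^\infty(U)$. Therefore the ideal of the polynomials which vanish on $U\cap\supp\nu$ is $L$-invariant. It is not zero, since $\nu$ is carried by a curve. So it contains $1$, and $U\cap\supp\nu$ is empty.
\end{proof}

\section{Degenerate operators}

\begin{proof}[Proof of Theorem \ref{main} for a degenerate symbol]
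Write $\sigma=c(z)(v\cdot\zeta)^m$, where $c$ is a real polynomial and $v$ has real coprime polynomial components. Since $\deg c+m\deg v\le m$, either $\deg v=1$ and $c$ is constant, or $v$ is constant.

Suppose that $\deg v=1$. For general $n$, \eqref{pearson} gives $\dv(v\mu)=b\mu$ outside the line $v\cdot n=0$, where $(v\cdot n)^{m-1}b$ is a polynomial of degree at most $m-1$. The rational function $b$ does not depend on $n$, because $K$ is not contained in a curve. Hence $b$ is a constant. The field $v$ has at most one zero. Away from it, the flow of $v$ multiplies $\mu$ by a constant factor, which is one because the mass is finite. So the points of $K$ have bounded orbits. The points with bounded orbit form an affine subspace, which must be the whole plane. Thus $v$ generates the rotations in suitable affine coordinates, and (ii) holds.

Suppose now that $\sigma=c(z)\xi^m$. By \eqref{pearson}, outside $c=0$ we have
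\begin{equation}\label{hor}
\partial_x\mu=\omega_1\mu,
\end{equation}
where $c\,\omega_1$ is a polynomial of degree at most $m-1$. So $K\setminus\{c=0\}$ is a union of maximal horizontal segments of $\{c\ne0\}$, which we call chords. They are bounded, and there are infinitely many of them. Choose an interval of heights which contains infinitely many chords, and over which $c=0$ consists of disjoint analytic graphs.

Let $x=\alpha(y)$ be the leftmost of these graphs which contains the left ends of infinitely many chords. For all but finitely many of these chords, $K$ has no points to the left of the graph near the end of the chord. A small exterior disc then gives a polynomial $f\ge0$ on $K$ with $f=0$ and $\partial_xf\ne0$ at that end. By Lemma \ref{bern}, $c(\cdot,y)$ vanishes to order at least $m/2$ at $\alpha(y)$. This holds for infinitely many $y$, hence for all $y$ in the interval, since $\alpha$ is algebraic. The same argument applies to the rightmost graph $x=\beta(y)$ which contains infinitely many right ends.

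Since $\deg c\le m$, it follows that $c$ is a constant multiple of $P^{m/2}$, where $P=(x-\alpha)(\beta-x)$. The coefficients of $x^{m-1}$ and $x^{m-2}$ in $c$ show that $P$ is a polynomial of degree two. After an affine change which preserves $\partial_x$, we have $P=R(y)-x^2$ with $R\not\equiv0$. The chords lie in $\{P>0\}$, because they are bounded.

It remains to prove that the poles of $\omega_1$ are simple, for then $\ell=P\omega_1$ is affine. If $L$ does not contain $\partial_y$, then \eqref{sym} and \eqref{hor} show that $L$ is obtained from $L^t$ by $\partial_x\mapsto\partial_x+\omega_1$. Since $c$ vanishes only to order $m/2$, the claim follows from Lemma \ref{irr}(a), for general fixed $y$.

Otherwise, let $\partial_x^i\partial_y^j$ occur in $L$, with $j$ maximal and then $i$ maximal. Commuting $L$ with $x$ $i$ times and with $y$ $j-1$ times, we get a symmetric or antisymmetric operator $A=c_1\partial_y+B$, where $c_1\not\equiv0$ and $B$ does not contain $\partial_y$. The identity $A^t\mu=\pm(A1)\mu$, together with \eqref{hor}, gives $\partial_y\mu=\omega_2\mu$ outside a curve, with $\omega_2$ rational. As in Section 6, the form $\omega=\omega_1dx+\omega_2dy$ is closed and $\rho L\rho^{-1}=L^t$. The claim now follows from Lemma \ref{irr}(b), applied to the coefficient of $\xi_u^m$. This proves (iii).
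\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) In case (i) we remove $\nu$ and take $A=\rho^{-1}\dv(\rho\,G\nabla\,\cdot\,)$, with $G$ as in Theorem \ref{boz}. Since $F_i$ divides $G\nabla F_i$, this operator has polynomial coefficients and does not raise degrees. It is symmetric when the exponents are large, by the divergence theorem. The general case follows by replacing each $a_i$ by $a_i+a$, continuing analytically in $a$, and letting $a\to0^+$. In case (ii) we take $A=(x\partial_y-y\partial_x)^2$. In case (iii) we remove the part of $\mu$ on $P=0$ and take $A=P\partial_x^2+(\partial_xP+\ell)\partial_x$. This is the Jacobi operator of each chord, so it is symmetric.

(b) In case (i) we have $\nu=0$. In cases (ii) and (iii), $(\mu,A)$ is a Krall pair, with $A$ as above. The kernel of $A$ is infinite dimensional, so $L$ is not a polynomial in $A$. Choose a real polynomial $p$ such that $L_1=L-p(A)$ has minimal order. This order is positive, and the symbol of $L_1$ is not a constant multiple of a power of the symbol of $A$. By Theorem \ref{main}, it cannot be degenerate with the same direction as that of $A$; note that in (iii) the chords of $K$ determine $P$. Hence $L_1A+AL_1$ has a nondegenerate symbol, and case (i) applies to it.

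(c) The necessity follows from the description of the support in the three cases of Theorem \ref{main}. Conversely, on each of the listed domains Lebesgue measure forms a Krall pair with one of the operators $\dv(G\nabla\,\cdot\,)$, $(x\partial_y-y\partial_x)^2$ and $\partial_xP\partial_x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, Orthogonal polynomials and diffusion operators, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 985--1073; arXiv:1309.5632.

\bibitem{Ba} M. Baran, Bernstein type theorems for compact sets in $\RR^n$, J. Approx. Theory 69 (1992), 156--166.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact Complex Surfaces, 2nd ed., Springer, 2004.

\bibitem{Boc} S. Bochner, \"Uber Sturm--Liouvillesche Polynomsysteme, Math. Z. 29 (1929), 730--736.

\bibitem{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall problem, arXiv:2611.11742.

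\bibitem{DFP} A.M. Delgado, L. Fern\'andez and T.E. P\'erez, Fourth order partial differential equations for Krall-type orthogonal polynomials on the triangle, Proc. Amer. Math. Soc. 146 (2018), 3961--3974.

\bibitem{DI1} A.J. Dur\'an and M.D. de la Iglesia, Bispectral Laguerre type polynomials, arXiv:1905.09223.

\bibitem{DI2} A.J. Dur\'an and M.D. de la Iglesia, Bispectral Jacobi type polynomials, arXiv:2012.07618.

\bibitem{EKLW} W.N. Everitt, K.H. Kwon, L.L. Littlejohn and R. Wellman, Orthogonal polynomial solutions of linear ordinary differential equations, J. Comput. Appl. Math. 133 (2001), 85--109.

\bibitem{GHH} F.A. Gr\"unbaum, L. Haine and E. Horozov, Some functions that generalize the Krall--Laguerre polynomials, J. Comput. Appl. Math. 106 (1999), 271--297.

\bibitem{Il} P. Iliev, Krall--Jacobi commutative algebras of partial differential operators, J. Math. Pures Appl. 96 (2011), 446--461.

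\bibitem{KK} J. Koekoek and R. Koekoek, Differential equations for generalized Jacobi polynomials, J. Comput. Appl. Math. 126 (2000), 1--31.

\bibitem{KM} J. Koll\'ar and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

\bibitem{Ko} T.H. Koornwinder, Two-variable analogues of the classical orthogonal polynomials, in: Theory and Application of Special Functions, Academic Press, 1975, 435--495.

\bibitem{Kr} H.L. Krall, On orthogonal polynomials satisfying a certain fourth order differential equation, Pennsylvania State College Studies 6, 1940.

\bibitem{KS} H.L. Krall and I.M. Sheffer, Orthogonal polynomials in two variables, Ann. Mat. Pura Appl. 76 (1967), 325--376.

\bibitem{KL} K.H. Kwon and D.W. Lee, Characterizations of Bochner--Krall orthogonal polynomials of Jacobi type, Constr. Approx. 19 (2003), 599--619.

\bibitem{MP} C. Mart\'inez and M.A. Pi\~nar, Orthogonal polynomials on the unit ball and fourth-order partial differential equations, SIGMA 12 (2016), 020.

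\bibitem{Th} G. Thompson, Killing tensors in spaces of constant curvature, J. Math. Phys. 27 (1986), 2693--2699.

\bibitem{Wi} J. Winkelmann, On manifolds with trivial logarithmic tangent bundle, Osaka J. Math. 41 (2004), 473--484.

\end{thebibliography}

\end{document}
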